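\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bH}{{\mathbb{H}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\aff}{{\mathrm{aff}}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Gal{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Schur indices of unipotent representations of $p$-adic groups]
{The Schur indices of affine Hecke algebras and of the unipotent
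representations of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C08; Secondary 22E50, 20C33}

\begin{abstract} We prove that every simple module of an affine Hecke algebra
over a field of characteristic $0$ has Schur index~$1$. The root datum is
arbitrary, and so are the non-zero parameters: they may be unequal, and they
may be roots of unity. As a consequence, a unipotent representation of a
reductive $p$-adic group has the same Brauer class as the cuspidal unipotent
character which it contains. The proof passes to a graded Hecke algebra of an
affine Weyl group, chosen so that the Galois group acts on it by automorphisms
of the Dynkin diagram.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $k$ be a field of characteristic $0$ and let $(X,R,Y,R^\vee)$ be a reduced
based root datum with Weyl group $W$. We write $X\rtimes W=W_\aff\rtimes
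\Omega$, where $W_\aff$ is the affine Weyl group and $\Omega\cong X/\Z R$. To
each simple reflection $s\in W_\aff$ we attach a parameter $q_s\in k^\times$
which depends only on the class of $s$ in $X\rtimes W$. The affine Hecke
algebra $H_k$ is generated by the Iwahori--Hecke algebra of $W_\aff$, in which
$(T_s+1)(T_s-q_s)=0$, and by elements $T_\omega$ ($\omega\in\Omega$) with
\[ T_\omega T_sT_\omega^{-1}=T_{\omega s\omega^{-1}},\qquad
T_\omega T_{\omega'}=b(\omega,\omega')\,T_{\omega\omega'}.\]
Usually $b=1$. For the application to $p$-adic groups we allow $b$ to be any
normalized \emph{symmetric} $2$-cocycle with values in $k^\times$.

The generic Hecke algebra of a finite Weyl group is split by square roots of
its parameters; this goes back to Benson and Curtis \cite{BC}, see
\cite[\S 9.3]{GP}. No finite extension of a number field can play this role
for $H_k$, whose central characters vary in families. The appropriate question
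is whether each simple module can be realized over its own character field.

\begin{thm} \label{thm1} The endomorphism ring of every simple $H_k$-module is
commutative. Equivalently, every simple module over an algebraic closure of
$k$ can be realized over the field generated over $k$ by its character values.
\end{thm}

Now let $G$ be the group of points of a connected reductive group over a
non-archimedean local field with residue field $\F_q$ of characteristic $p$.
An irreducible smooth complex representation $\pi$ of $G$ has a character
field $\Q(\pi)$ and a class $[\pi]$ in the Brauer group of $\Q(\pi)$, whose
index is the Schur index of $\pi$; see Section~\ref{sec6}. Following Lusztig
\cite{Lu2}, one calls $\pi$ \emph{unipotent} if it contains a cuspidal
unipotent character $\sigma$ of the reductive quotient $P/P^+$ of some
parahoric subgroup $P$.

\begin{thm} \label{thm2} Let $\pi$ be an irreducible smooth representation
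of $G$.
\begin{itemize}
\item[(a)] If $\pi$ has a non-zero Iwahori-fixed vector, then $\pi$ can be
realized over $\Q(\pi)$.
\item[(b)] Suppose that $G$ splits over an unramified extension and that $\pi$
is unipotent, containing $(P,\sigma)$. Then $\Q(\sigma)\subseteq\Q(\pi)$, and
$[\pi]$ is obtained from $[\sigma]$ by extension of scalars.
\end{itemize}
\end{thm}

The classes $[\sigma]$ are known through the work of Ohmori \cite{Oh}, Lusztig
\cite{Lu3} and Geck \cite{Ge1}, \cite{Ge2}, the last case being the characters
$E_7[\pm\xi]$ treated in \cite{Ge3}. Let $D_p$ be the quaternion algebra over
$\Q$ which is ramified at $p$ and $\infty$. Let $e(\sigma)$ be the number of
$\F_q$-simple factors of $P/P^+$ on which $\sigma$ is $E_7[\pm\xi]$, or
${^2\!E}_6[1]$, or the cuspidal unipotent character of type ${^2\!A}_{n-1}$
with $\lfloor n/2\rfloor$ odd.

\begin{cor} \label{cor1} In the situation of Theorem~\ref{thm2}(b), assume
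that $p$ is good for $G$. Then
\[ [\pi]=e(\sigma)\cdot[D_p\otimes_\Q\Q(\pi)].\]
Thus $\pi$ has Schur index $2$ if $e(\sigma)$ is odd and $\Q(\pi)$ does not
split $D_p$, and Schur index $1$ otherwise.
\end{cor}

For a split group, then, the characters $E_7[\pm\xi]$ are the only source of
non-trivial Schur indices, and they contribute only if $q$ is an even power of
a prime $p\equiv 1\bmod 4$. Representations which are not unipotent are not
treated here.

Let us indicate how Theorem~\ref{thm1} is proved. A Galois automorphism which
fixes a module $M$ need not fix any weight of $M$, and one has to control the
resulting cocycle. Near a central character, the Hecke algebra is determined
by the orders of vanishing of its $c$-functions. We reproduce these orders in
a graded Hecke algebra $\bH$ of an affine Weyl group, with rational
parameters, on which the Galois group acts by diagram automorphisms. A
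Langlands classification for $\bH$ then reduces the problem to tempered
modules in finite type. For these we use a theorem of Solleveld
(Theorem~\ref{sol}). No classification of the simple $H_k$-modules is needed.

Several of these ideas come from earlier work. The localization is that of
Lusztig \cite{Lu1}, and its description by orders of vanishing is familiar
from quiver Hecke algebras \cite{BK}. Proposition~\ref{comp} is a
Galois-equivariant variant of Liu's algebraic version \cite{Liu} of the
Knizhnik--Zamolodchikov functor of Varagnolo and Vasserot \cite{VV}.
Lemma~\ref{lang} adapts Langlands' argument, which Evens \cite{Ev} carried out
for graded Hecke algebras of finite type; the spirals of Lusztig and Yun
\cite{LY} are a geometric counterpart. We prove both statements in the form
in which they are used.

\section{Graded Hecke algebras of finite and affine type} \label{sec2}

Let $E$ be a finite-dimensional $\Q$-vector space with a positive definite
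scalar product. Let $\Sigma$ be a reduced root system, finite or affine,
consisting of affine functions on $E$. We write $\dot a$ for the linear part
of $a\in\Sigma$ and $a^\vee\in E$ for its coroot; the coroots need not span
$E$. Let $\cW$ be the Weyl group. We fix an alcove $A_0\subseteq E_\R$ (a
chamber, if $\Sigma$ is finite), which defines positive and simple roots.

Let $\kappa\colon\Sigma\to\Q$ be $\cW$-invariant. The graded Hecke algebra is
$\bH=\bigoplus_{w\in\cW}r_w\,\Q[E]$, where $r_wr_{w'}=r_{ww'}$ and
\begin{equation} \label{grel}
f\,r_s-r_s\,s(f)=\kappa_a\,\frac{f-s(f)}{a}\qquad
(f\in\Q[E],\ s=s_a,\ a\mbox{ simple}).
\end{equation}
It embeds into $\Q(E)\rtimes\cW$ by $r_s+1=(s+1)(a+\kappa_a)/a$. For a set $J$
of simple roots, we have the parabolic subgroup $\cW_J$ and the subalgebra
$\bH_J=\bigoplus_{w\in\cW_J}r_w\Q[E]$.

Let $L$ be a field of characteristic $0$ and $\bH_L=L\otimes_\Q\bH$. By a
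\emph{weight module} we mean an $\bH_L$-module $N$ which is a direct sum of
finite-dimensional generalized weight spaces $N_\mu$ with $\mu\in E$. Note
that all weights are rational. By (\ref{grel}) we have $r_sN_\mu\subseteq
N_\mu+N_{s\mu}$. We write $d(\mu)$ for the distance from $\mu$ to the closure
$\bar A_0$.

\begin{lem} \label{lang} Let $N$ be a simple weight module. Then $d$ attains a
minimum on the weights of $N$. Let $\tau$ be the sum of the weight spaces at
which it is attained.
\begin{itemize}
\item[(a)] All weights of $\tau$ have the same nearest point $x\in\bar A_0$,
and $x\in E$. If $J$ is the set of simple roots vanishing at $x$, these
weights lie in $x-\sum_{a\in J}\Q_{\geq 0}\,a^\vee$.
\item[(b)] $\tau$ is a simple $\bH_{J,L}$-module, and its weights do not occur
in $I/\tau$, where $I=\bH_L\otimes_{\bH_{J,L}}\tau$. The module $N$ is the
quotient of $I$ by the largest submodule which has none of the weights of
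$\tau$.
\end{itemize}
\end{lem}

\begin{proof} The weights of $N$ lie in one $\cW$-orbit, and only finitely
many points of an orbit lie within a given distance of $\bar A_0$. So there is
a weight $\mu$ with $d(\mu)$ minimal. Let $x$ be the point of $\bar A_0$
nearest to $\mu$ and define $J$ as in (a). The point $x$ is rational, being
the orthogonal projection of $\mu$ to a rational affine subspace, and its
stabilizer is the finite group $\cW_J$. The points whose nearest point in
$\bar A_0$ is $x$ form the cone $x-\sum_{a\in J}\R_{\geq 0}a^\vee$. For these
points, $x$ is also the unique nearest point of the larger convex set
\[ B=\{y\in E_\R\mid a(y)\geq 0\mbox{ for all }a\in J\}.\]

Choose a simple $\bH_{J,L}$-submodule $\tau'$ of $\bigoplus_{\nu\in\cW_J\mu}
N_\nu$. If $\nu$ is a weight of $\tau'$, then $|\nu-x|=d(\mu)\leq d(\nu)$.
Hence $x$ is the nearest point to $\nu$ in $\bar A_0$, and $d(\nu)=d(\mu)$.

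Now $N$ is a quotient of $I'=\bH_L\otimes_{\bH_{J,L}}\tau'$. The weights of
the $L[E]$-module $I'/\tau'$ are the points $w\nu$, where $\nu$ is a weight of
$\tau'$ and $w\neq 1$ sends $J$ to positive roots. For such $w$ we have
$w^{-1}\bar A_0\subseteq B$. Moreover $x\notin w^{-1}\bar A_0$, for otherwise
$wx=x$ and $w\in\cW_J$. Therefore
\[ d(w\nu)=\operatorname{dist}(\nu,w^{-1}\bar A_0)>|\nu-x|=d(\mu).\]
So $\tau'=\tau$, and the weights of $\tau$ do not occur in $I/\tau$. A
submodule of $I$ in which one of these weights occurs meets $\tau$, hence
equals $I$. This proves the lemma.
\end{proof}

Suppose for the moment that $\Sigma$ is a finite system of linear forms. A
finite-dimensional $\bH_\C$-module is \emph{tempered} if the real parts of its
weights are non-positive combinations of the simple coroots.

\begin{thm}[Solleveld {\cite[Proposition~1.7]{So1}; see also
\cite[Theorem~6.2]{So2}}] \label{sol}
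For any real parameters $\kappa$, restriction to $\cW$ maps the set of simple
tempered $\bH_\C$-modules with real weights bijectively onto a $\Z$-basis of
the character ring of $\cW$.
\end{thm}

We return to the general case. Let $\Lambda$ be a finite group acting on $E$
by affine isometries which preserve $\Sigma$, $A_0$ and $\kappa$. Then
$\Lambda$ acts on $\bH$.

\begin{prop} \label{grat} Let $N$ be a simple weight module. Then
$\End_{\bH_L}(N)=L$ and $N\cong L\otimes_\Q N_\Q$ for some $\bH$-module
$N_\Q$. If the isomorphism class of $N$ is $\Lambda$-stable, then $N_\Q$
extends to $\bH\rtimes\Lambda$.
\end{prop}

\begin{proof} We use the notation of Lemma~\ref{lang}. The kernel of $I\to N$
consists of the vectors $v$ such that $hv$ has zero component in $\tau$ for
all $h\in\bH$. Hence a $\Q$-form of $\tau$ yields one of $N$. If $N$ is
$\Lambda$-stable, then so are $x$, $J$ and $\tau$, and a compatible action of
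$\Lambda$ on a $\Q$-form of $\tau$ induces one on $N_\Q$. An endomorphism of
$N$ is determined by its restriction to $\tau$. So it suffices to treat
$\tau$. We take $x$ as origin and discard the linear forms orthogonal to $J$,
which act as zero. Thus we may assume that $\Sigma$ is finite, that the
coroots span $E$, and that the weights of $N=\tau$ are tempered.

First let $L=\C$. Any conjugate of $\tau$ under an automorphism of $\C$ has
the same weights as $\tau$. It also has the same restriction to $\cW$, because
all representations of a Weyl group are realizable over $\Q$. By
Theorem~\ref{sol} it is isomorphic to $\tau$. So the character of $\tau$ is
rational, and $\tau^{\oplus m}=\C\otimes\tau_0$, where $\tau_0$ is a simple
$\bH$-module whose endomorphism ring $D$ has dimension $m^2$. For a simple
$\Q\cW$-module $U$, the space $\Hom_\cW(U,\tau_0)$ is a $D$-module. Hence $m$
divides the multiplicity of $U$ in $\tau$. But a member of a $\Z$-basis is
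primitive, so that
\begin{equation} \label{prim}
\mbox{the multiplicities of the simple $\cW$-modules in $\tau$ have greatest
common divisor $1$.}
\end{equation}
Thus $m=1$. Consequently all simple tempered $\bH$-modules with rational
weights are absolutely simple. This proves the first assertion of the
proposition, for all $L$ and all $\Sigma$.

It remains to let $\Lambda$ act on $\tau_\Q$. This module is a tensor product
of modules $\tau_i$, one for each irreducible component of $\Sigma$. We
identify those components which are isomorphic together with their parameters
and modules. Then $\Lambda$ acts through a product of wreath products
$\Lambda_i\wr\mathfrak{S}_{n_i}$, where $\Lambda_i$ is the stabilizer of
$\tau_i$ in the group of diagram automorphisms. The symmetric groups act by
permuting tensor factors. So we may assume that $\Sigma$ is irreducible and
that $\Lambda\neq 1$ is the full stabilizer of $\tau$.

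\emph{Types $A_n$ and $E_6$.} Here $\Lambda$ is generated by $-w_0$, where
$w_0$ is the longest element. Choose an operator $f$ on $\tau_\Q$ which
implements this automorphism; then $f^2=c\in\Q^\times$. The operator
$r_{w_0}f$ commutes with $\cW$ and has square $c$. By (\ref{prim}) it acts on
a multiplicity space of odd dimension. Taking determinants, we see that $c$ is
a square in $\Q$. So $f$ can be rescaled to satisfy $f^2=1$.

\emph{Type $D_n$.} Let $\Lambda'$ be the group of all diagram automorphisms.
Then $\bH\rtimes\Lambda'$ is a graded Hecke algebra of type $B_n$ (if $n>4$)
or $F_4$ (if $n=4$), with parameter $0$ on the short roots. Since $\Lambda$ is
cyclic or $\mathfrak{S}_3$, the module $\C\otimes\tau_\Q$ extends to
$\bH_\C\rtimes\Lambda$. Inducing this extension gives a simple weight module
for $\bH_\C\rtimes\Lambda'$, which has a $\Q$-form by the first assertion. The
$\tau_\Q$-isotypic part of this form is a single copy of $\tau_\Q$, and
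$\Lambda$ acts on it.
\end{proof}

\section{Localization at a central character} \label{sec3}

Let $V$ be a simple $H_k$-module and $D=\End_{H_k}(V)$. Since $H_k$ is finite
over a finitely generated central subalgebra, $V$ is finite-dimensional.
Replacing $k$ by the centre of $D$, we assume that $D$ is central over $k$;
our aim is to show that $D=k$.

Let $L/k$ be a finite Galois extension which splits $D$ and the cocycle $b$.
(The latter is possible because $b$ is symmetric and $\Omega$ is finitely
generated and abelian.) We assume that $L$ contains square roots $v_s$ of the
$q_s$, chosen constant on conjugacy classes, and we allow ourselves to enlarge
$L$. Put $\Gamma=\Gal(L/k)$ and $H=L\otimes_kH_k$. After rescaling the
$T_\omega$, the algebra $H$ is an affine Hecke algebra in the usual sense. An
element $\gamma\in\Gamma$ multiplies the basis elements $T_w$ by the values of
a character of $X\rtimes W$ which is trivial on $W_\aff$.

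We recall the Bernstein presentation; see \cite[\S\S 3, 5]{Lu1} and
\cite[Chapter~4]{Mac}. The algebra $H$ contains the algebra $L[X]=\bigoplus
L\theta_x$ of functions on the torus $T=\Hom(X,\mathbb{G}_m)$. For dominant
$x$ we have $\theta_x=v(x)^{-1}T_x$, where $v(x)$ is the product of the $v_s$
along a reduced expression. The $T_w$ ($w\in W$) form a basis of $H$ over
$L[X]$, and $L[X]^W$ is central. For $\alpha\in R$, let $q_\alpha=v_\alpha^2$
and $q_\alpha'=v_\alpha'^2$ be the parameters of the reflections $s_\alpha$
and $(\alpha,s_\alpha)$ in $X\rtimes W$. We call $\alpha$ \emph{special} if
$\alpha^\vee\in 2Y$; otherwise $v_\alpha=v_\alpha'$. Put
$y_\alpha=v_\alpha v_\alpha'\theta_\alpha$ and
\[ c_\alpha=\frac{q_\alpha\theta_\alpha-1}{\theta_\alpha-1}\quad
(\alpha\mbox{ not special}),\qquad
c_\alpha=\frac{(y_\alpha-1)(y_\alpha/q_\alpha'+1)}{\theta_{2\alpha}-1}\quad
(\alpha\mbox{ special}).\]
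Then $H$ embeds into $L(T)\rtimes W$ by $T_{s_\alpha}+1=(s_\alpha+1)c_\alpha$
for simple $\alpha$.

Let $\alpha^\natural=2\alpha$ if $\alpha$ is special and $\alpha^\natural=
\alpha$ otherwise. The $\alpha^\natural$ form a root system $R^\natural$ with
Weyl group $W$, whose coroots are primitive vectors of $Y$. Hence $s_\alpha$
fixes $t\in T$ if and only if $\alpha^\natural(t)=1$.

For $\gamma\in\Gamma$ we have $\gamma(\theta_x)=u_\gamma(x)\theta_x$, where
$u_\gamma$ is a character of $X\rtimes W$ with $u_\gamma(s)=v_s/\gamma(v_s)$.
Thus $\Gamma$ acts on $L[X]$, commuting with $W$, and
\begin{equation} \label{fix}
\mbox{$\Gamma$ fixes $y_\alpha$, $\theta_{\alpha^\natural}$ and $c_\alpha$
for all $\alpha\in R$.}
\end{equation}
So the embedding of $H$ into $L(T)\rtimes W$ is $\Gamma$-equivariant. We let
$\Gamma$ act on $T(L)$ by the rule $(\gamma f)(\gamma\cdot t)=\gamma(f(t))$
for $f\in L[X]$.

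The centre of $H_k$ acts on $V$ through $k$. So $L\otimes_k V$ has a central
character $Wt$, and this orbit is $\Gamma$-stable. We may assume that $t\in
T(L)$. We obtain finite groups
\[ W^\circ\subseteq W_t\subseteq S:=\{(w,\gamma)\in W\times\Gamma\mid
w(\gamma\cdot t)=t\},\]
where $W_t$ is the stabilizer of $t$ in $W$ and $W^\circ=\langle s_\alpha\mid
\alpha^\natural(t)=1\rangle$. Both are normal in $S$, and $S/W_t=\Gamma$. By
(\ref{fix}) we have
\begin{equation} \label{equiv}
(w\alpha^\natural)(t)=\gamma(\alpha^\natural(t)),\qquad
y_{w\alpha}(t)=\gamma(y_\alpha(t))\qquad\mbox{for all }(w,\gamma)\in S.
\end{equation}

\begin{lem} \label{h90} Let $\Lambda_0$ be a subgroup of $S/W^\circ$, acting
on $L$ through $\Gamma$. Then every simple module of the skew group ring
$L\rtimes\Lambda_0$ has dimension $1$ over $L$.
\end{lem}

\begin{proof} Let $\tilde X$ be the lattice generated by $X$ and the
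fundamental weights of $R^\natural$, and let $\tilde T$ be the corresponding
torus. We may assume that $t$ has a lift $\tilde t\in\tilde T(L)$. By
Steinberg's theorem on the connectedness of centralizers
\cite[Theorem~3.5.6]{Ca}, the stabilizer of $\tilde t$ in $W$ is $W^\circ$.
Using the ordinary Galois action on $\tilde T(L)$, we set
\[ z(w,\gamma)=w\gamma(\tilde t)\cdot\tilde t^{\,-1}\qquad
\mbox{for }(w,\gamma)\in S.\]
This is a crossed homomorphism which is constant on the cosets of $W^\circ$.
By (\ref{equiv}), all $\alpha^\natural$ are trivial on its values, so these
values are fixed by $W$. It follows that $x\circ z\colon S/W^\circ\to L^\times$
is a crossed homomorphism for every $x\in\tilde X$. The restriction of $z$ to
$C=W_t/W^\circ$ is an injective homomorphism. So $C_0=C\cap\Lambda_0$ is
abelian, and each of its characters is the restriction of some $x\circ z$.

Let $U$ be a simple $L\rtimes\Lambda_0$-module. The group $C_0$ acts
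$L$-linearly on $U$ and has an eigenvector. After multiplying the action of
$\Lambda_0$ by a suitable $x\circ z$, we may assume that $U^{C_0}\neq 0$. As
$C_0$ is normal in $\Lambda_0$, it then acts trivially on $U$. But
$\Lambda_0/C_0$ acts faithfully on $L$, and so $\dim_LU=1$ by Hilbert's
Theorem~90.
\end{proof}

Let $E=\Q\otimes Y$. Let $\cP$ be the completion of $L[E]$ at the origin and
$\cK$ its field of fractions. For $t'\in Wt$, we identify the completed local
ring of $T$ at $t'$ with $\cP$ by $\theta_x\mapsto x(t')\exp(x)$. These
identifications are compatible with $W\times\Gamma$, where $\Gamma$ acts on
the coefficients of $\cP$. At the point $t$ we have
\[ c_\alpha\in\alpha^{m(\alpha)}\,\cP^\times\qquad
\mbox{for some integer $m(\alpha)\geq -1$}.\]
Here $m(\alpha)\geq 0$ unless $\alpha^\natural(t)=1$. We let $S$ act on $E$
and on $R$ through its projection to $W$. The function $m$ is $S$-invariant.

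\begin{defn} \label{defc} Let $W^\circ\subseteq U\subseteq S$ be a subgroup.
We define a category $\cC_U$ whose objects are the Weyl chambers of $R$ in
$E_\R$. The morphisms from $c$ to $c'$ form an additive subgroup
$\cC_U(c,c')\subseteq\cK\rtimes U$, and composition is multiplication. The
category is generated by the following morphisms:
\begin{itemize}
\item[(i)] $f\colon c\to c$ for $f\in\cP$, and $g\colon c\to gc$ for $g\in U$;
\item[(ii)] $\alpha^{m(\alpha)}\colon c\to s_\alpha c$, if
$\alpha^\natural(t)\neq 1$;
\item[(iii)] $(s_\alpha+1)\alpha^{m(\alpha)}\colon c\to c$, if
$\alpha^\natural(t)=1$.
\end{itemize}
In (ii) and (iii), $\alpha$ is positive on $c$ and defines a wall of $c$. A
\emph{$\cC_U$-module} is an additive functor from $\cC_U$ to abelian groups.
\end{defn}

Conjugation by $U$ permutes the generators of $\cC_{W^\circ}$. Hence
\begin{equation} \label{grad}
\cC_U(c,c')=\bigoplus_{g\in U/W^\circ}g\cdot\cC_{W^\circ}(c,g^{-1}c').
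\end{equation}

\begin{prop} \label{local} Let $\hat H$ be the completion of $H$ at the
central character $Wt$.
\begin{itemize}
\item[(a)] The module categories of $\hat H$ and $\hat H\rtimes\Gamma$ are
equivalent to those of $\cC_{W_t}$ and $\cC_S$, compatibly with restriction.
\item[(b)] The right $\cP$-module $\cC_{W^\circ}(c,c')$ has a basis indexed by
$W^\circ$ which, for some ordering of $W^\circ$, is triangular with respect to
the decomposition $\cK\rtimes W^\circ=\bigoplus g\cK$. The diagonal entry at
$g$ is
\[ \prod\alpha^{m(\alpha)}\qquad(\mbox{product over all $\alpha\in R$ with
$\alpha>0$ on $c$ and $g\alpha<0$ on $c'$}).\]
\end{itemize}
\end{prop}

\begin{proof} The completion of $L[X]$ is $\bigoplus_{t'\in Wt}\cP\,1_{t'}$,
with orthogonal idempotents $1_{t'}$, and $\hat H\subseteq(\bigoplus\cK\,
1_{t'})\rtimes W$. Let $c_0$ be the dominant chamber. To the chambers
$c=w^{-1}c_0$ and $c'=w'^{-1}c_0$ we attach
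\begin{equation} \label{homs}
w'^{-1}\,(1_{w't}\,\hat H\,1_{wt})\,w\subseteq\cK\rtimes W_t.
\end{equation}
These are the morphism spaces of a category whose modules are equivalent to
$\hat H$-modules. Two chambers correspond to the same idempotent precisely
when $c'=gc$ with $g\in W_t$; the idempotent then gives the morphism $g$.

The algebra $\hat H$ is generated by the $\cP\,1_{wt}$ and the elements
$(s_\beta+1)c_\beta 1_{wt}$ with $\beta$ simple. Put $\alpha=w^{-1}\beta$. If
$s_\alpha t=t$, such an element gives (iii), up to a unit of $\cP$. Otherwise
it has two components; one gives (ii) up to a unit, and the other lies in
$\cP$. So (\ref{homs}) equals $\cC_{W_t}(c,c')$. Adjoining $\Gamma$ adds the
morphisms $g\in S$. This proves (a).

For $y\in W$, the element $T_y$ is the sum of $y\prod_{\beta>0,\,y\beta<0}
c_\beta$ and of terms which are lower in the Bruhat order. The $T_y1_{wt}$
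form a basis of $\hat H1_{wt}$ over $\cP$. By triangularity, so do the
elements $1_{ywt}T_y1_{wt}$. Taking $y=w'gw^{-1}$ with $g\in W_t$, we obtain a
triangular basis of $\cC_{W_t}(c,c')$ which, after multiplication by units,
has the stated diagonal entries. In view of (\ref{grad}), we may replace the
basis element indexed by $g$ by its component in the coset $gW^\circ$. The
elements indexed by $W^\circ$ then form the basis required in (b).
\end{proof}

\section{An affine root system attached to a central character} \label{sec4}

Let $Q\subseteq k^\times$ be the group generated by the $q_s$, and put
\[ R_t=\{\alpha\in R\mid\alpha^\natural(t)\in Q\}.\]
This is a root subsystem of $R$. The zeros and poles of $c_\alpha$ occur only
at points where $\alpha^\natural$ takes a value in $Q$. So $m(\alpha)=0$ for
$\alpha\notin R_t$.

The subgroup of $L^\times$ generated by $-1$, the $v_s$ and the $x(t)$
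($x\in X$) is finitely generated, and its torsion subgroup is cyclic. Hence it
has a homomorphism $\varphi$ to $\Q/\Z$ which is non-zero on all those of the
finitely many elements
\[ -1,\qquad\alpha^\natural(t),\qquad y_\alpha(t),\qquad
-y_\alpha(t)/q_\alpha'\qquad(\alpha\in R)\]
which differ from $1$. (Embed the torsion subgroup, and send free generators
to elements of distinct large prime orders.) Note that $\varphi(-1)=1/2$. Let
$\psi$ be a set-theoretic lift of $\varphi$ to $\Q$. We define
\[ \Sigma=\{\alpha^\natural+r\mid\alpha\in R_t,\ r\in\Q,\
r\equiv\varphi(\alpha^\natural(t))\bmod\Z\}.\]
This is a translate of the usual affine root system of $R_t^\natural$. We
equip $E$ with a $W$-invariant scalar product and use the notation of
Section~\ref{sec2}. By the choice of $\varphi$, the stabilizer of the origin
in $\cW$ is $W^\circ$. By (\ref{equiv}), the group $S$ preserves $\Sigma$.

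\begin{lem} \label{param} There is a function $\kappa\colon\Sigma\to\Q$,
invariant under $\cW$ and $S$, with the following property. If $m(a)\in
\{-1,0,1\}$ is the order of $(a+\kappa_a)/a$ at the origin, then
\[ m(\alpha)=\sum_{a\in\Sigma,\ \dot a=\alpha^\natural}m(a)\qquad
\mbox{for all $\alpha\in R$}.\]
\end{lem}

\begin{proof} Let $a=\alpha^\natural+r\in\Sigma$. If $\alpha$ is not special,
we put $\kappa_a=\psi(q_\alpha)$. If $\alpha$ is special and $y_\alpha(t)\in
k$, we put
\[ \kappa_a=\left\{\begin{array}{ll}
2\psi(v_\alpha v_\alpha')&\mbox{if }r/2\equiv\varphi(\alpha(t))\bmod\Z,\\
2\psi(v_\alpha/v_\alpha')&\mbox{if }r/2\equiv\varphi(-\alpha(t))\bmod\Z.
\end{array}\right.\]
If $\alpha$ is special and $y_\alpha(t)\notin k$, we put $\kappa_a=\kappa_0$,
where $\kappa_0\in\Q$ is fixed so that $a'(0)+\kappa_0\neq 0$ for all
$a'\in\Sigma$.

The reflection in $\beta^\natural+r'\in\Sigma$ changes the function
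$\alpha+r/2$ by an integral multiple of $\beta^\natural+r'$. So it preserves
the class of $r/2-\varphi(\alpha(t))$ modulo $\Z$, and it multiplies
$y_\alpha(t)$ by an element of $Q$. This gives the invariance under $\cW$. By
(\ref{equiv}), an element $(w,\gamma)\in S$ preserves the condition
$y_\alpha(t)\in k$, and $(w\alpha)(t)=\alpha(t)$ if this condition holds. This
gives the invariance under $S$.

The formula is clear for $\alpha\notin R_t$, so let $\alpha\in R_t$. The
denominator of $c_\alpha$ vanishes at $t$ if and only if $\alpha^\natural\in
\Sigma$. It remains to compare the zeros of the numerator with the solutions
of $a(0)+\kappa_a=0$, $\dot a=\alpha^\natural$. If $\alpha$ is not special,
there is one solution if $y_\alpha(t)=q_\alpha\alpha(t)$ equals $1$, and none
otherwise. Let $\alpha$ be special. If $y_\alpha(t)\in k$, the first line in
the definition of $\kappa_a$ gives one solution exactly when $y_\alpha(t)=1$,
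and the second line gives one exactly when $y_\alpha(t)=-q_\alpha'$. If
$y_\alpha(t)\notin k$, there is no solution, and the numerator does not vanish
at $t$.
\end{proof}

Let $\bH$ be the graded Hecke algebra of $(\Sigma,\kappa)$. Let $\tilde\cW$ be
the quotient of $\cW\rtimes S$ in which the two copies of $W^\circ$ are
identified. It acts on $E$ and on $L$, and the stabilizer of the origin is
$S$. We have $\tilde\cW=\cW\rtimes\Lambda$, where
\[ \Lambda=\operatorname{Stab}_{\tilde\cW}(A_0)\cong S/W^\circ.\]
The group $\Lambda$ acts on both factors of $\bH_L=L\otimes_\Q\bH$.

We now repeat the localization of Section~\ref{sec3}. For $\mu\in\cW\cdot 0$,
identify the completion of $L[E]$ at $\mu$ with $\cP$ by translation, and put
\[ \hat\bH=\bigoplus_{w,\mu}r_w\,\cP\,1_\mu\ \subseteq\
\bigoplus_{w,\mu}w\,\cK\,1_\mu.\]
Relation (\ref{grel}) shows that $\hat\bH$ is a ring with local units $1_\mu$.
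We consider only modules $N$ with $N=\bigoplus 1_\mu N$.

For $W^\circ\subseteq U\subseteq S$, let $\cD_U$ be the category whose objects
are the alcoves of $\Sigma$ and whose morphisms are generated, inside
$\cK\rtimes U$, by:
\begin{itemize}
\item[(i$'$)] $f\colon A\to A$ for $f\in\cP$, and $g\colon A\to gA$ for
$g\in U$;
\item[(ii$'$)] $\dot a^{m(a)}\colon A\to s_aA$, if $a(0)\neq 0$;
\item[(iii$'$)] $(s_a+1)\dot a^{m(a)}\colon A\to A$, if $a(0)=0$.
\end{itemize}
Here $a$ is positive on $A$ and defines a wall of $A$. The proof of
Proposition~\ref{local} applies with $W,t,c_0,c_\alpha,T_y,\Gamma$ replaced by
$\cW,0,A_0,(a+\kappa_a)/a,r_y,\Lambda$. Thus the module categories of
$\hat\bH$ and $\hat\bH\rtimes\Lambda$ are equivalent to those of
$\cD_{W^\circ}$ and $\cD_S$, compatibly with restriction. The analogue of
(\ref{grad}) holds. Finally, $\cD_{W^\circ}(A,A')$ has a triangular basis
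whose diagonal entry at $g\in W^\circ$ is
\begin{equation} \label{diag}
\prod\dot a^{m(a)}\qquad(\mbox{product over all $a\in\Sigma$ with $a>0$ on $A$
and $ga<0$ on $A'$}).
\end{equation}

Call $a\in\Sigma$, and its hyperplane, \emph{critical} if $a(0)=0$ or $m(a)
\neq 0$ or $m(-a)\neq 0$. The critical roots form a finite $S$-stable set. For
each Weyl chamber $c$ we choose an alcove $A(c)$ on which every critical root
$a$ has the sign that $\dot a$ has on $c$. Any alcove which meets $c$
sufficiently far from its walls will do.

\begin{prop} \label{comp} We have $\cC_U(c,c')=\cD_U(A(c),A(c'))$ for all
chambers $c,c'$ and all $W^\circ\subseteq U\subseteq S$.
\end{prop}

\begin{proof} If two alcoves are not separated by a critical hyperplane, then
a minimal gallery shows that $1$ is an isomorphism between them. This applies
to $gA(c)$ and $A(gc)$ for $g\in S$. By (\ref{grad}), it is therefore enough
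to treat $U=W^\circ$. The same remark shows that the generators (i) of
Definition~\ref{defc} lie in $\cD_{W^\circ}$.

Let $\alpha$ be positive on $c$ and define a wall of $c$, and put $s=s_\alpha$.
The critical hyperplanes crossed by a minimal gallery from $A(c)$ to $A(sc)$
are those of the critical roots $a$ with $\dot a=\alpha^\natural$. Each is
crossed once, starting from the side where $a>0$. If $\alpha^\natural(t)\neq
1$, none of them contains the origin. By Lemma~\ref{param}, the product of the
morphisms (ii$'$) along the gallery is then $\alpha^{m(\alpha)}$, up to a
non-zero constant. This gives (ii).

If $\alpha^\natural(t)=1$, exactly one of these hyperplanes, say that of
$a_0$, contains the origin. We cross it by (iii$'$) followed by the morphism
$s$. At the end of the gallery we return from $A(sc)$ to $A(c)$ by $s$. Up to
a non-zero constant, the result is the endomorphism
\[ \alpha^j\,(s+1)\,\alpha^{m(\alpha)-j}=((-1)^js+1)\,\alpha^{m(\alpha)}\]
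of $A(c)$. Here $j\geq 0$ is the sum of the $m(a)$ for the hyperplanes crossed
after that of $a_0$. If $j=0$, this is (iii). If $j>0$, then $m(\alpha)\geq
j+m(a_0)\geq 0$. So $\alpha^{m(\alpha)}\in\cP$, and we obtain (iii) again.

We have shown that $\cC_{W^\circ}(c,c')\subseteq\cD_{W^\circ}(A(c),A(c'))$.
Both sides are free $\cP$-modules of rank $|W^\circ|$. By Lemma~\ref{param}
and the choice of $A(c)$ and $A(c')$, the diagonal entries in
Proposition~\ref{local}(b) and in (\ref{diag}) agree up to non-zero constants.
The two orderings of $W^\circ$ may differ, but the determinants of the two
bases agree up to a unit. Hence the inclusion is an equality.
\end{proof}

\section{Proof of Theorem~\ref{thm1}} \label{sec5}

We call a module \emph{multiplicity free} if it is a direct sum of pairwise
non-isomorphic simple modules. We claim:
\begin{equation} \label{mfree}
\mbox{every simple $\cD_S$-module is multiplicity free over $\cD_{W^\circ}$.}
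\end{equation}
Let $\tilde N$ be the corresponding simple $\hat\bH\rtimes\Lambda$-module.
Each space $1_\mu\tilde N$ is zero or simple over a ring $\cD_S(A,A)$. This
ring is finite over the central local subring $\cP^S$. By Nakayama's lemma,
$1_\mu\tilde N$ is finite-dimensional and killed by a power of the maximal
ideal of $\cP$. Thus $\tilde N$ is a weight module for $\bH_L$. Its
submodules, and the homomorphisms between them, are the same over $\bH_L$ and
over $\hat\bH$.

By Clifford's theorem, $\tilde N$ is semisimple over $\bH_L$. Let $N$ be a
simple summand and $\Lambda_0$ the stabilizer of its isomorphism class in
$\Lambda$. By Proposition~\ref{grat}, we have $N=L\otimes_\Q N_\Q$. In
particular $N$ is stable under automorphisms of $L$, so it is also stable
under the $L$-linear action of $\Lambda_0$ on $\bH_L$. The same proposition
now provides an action of $\Lambda_0$ on $N_\Q$. Letting $\Lambda_0$ act on
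both factors, we extend $N$ to $\bH_L\rtimes\Lambda_0$. Therefore
\[ \Hom_{\bH_L}(N,\tilde N)\]
is an $L\rtimes\Lambda_0$-module. It is simple, because a proper non-zero
submodule would generate a proper non-zero submodule of $\tilde N$. By
Lemma~\ref{h90} it has dimension $1$. This proves (\ref{mfree}).

By Proposition~\ref{comp}, the category $\cC_U$ is equivalent to a full
subcategory of $\cD_U$, compatibly for all $U$. Restriction to a full
subcategory has the usual properties of truncation by an idempotent: every
simple module of the subcategory is the restriction of a unique simple module,
and the remaining simple modules restrict to zero. So (\ref{mfree}) implies
that every simple $\cC_S$-module is multiplicity free over $\cC_{W^\circ}$.

By Galois descent, $L\otimes_kV$ is a simple $H\rtimes\Gamma$-module. It has
central character $Wt$, and so it defines a simple $\cC_S$-module by
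Proposition~\ref{local}(a). On the other hand, $L$ splits $D$. If
$\dim_kD=n^2$, then $L\otimes_kV\cong M^{\oplus n}$ for some $H$-module $M$.
This decomposition holds over $\cC_{W_t}$, hence over $\cC_{W^\circ}$. It
follows that $n=1$ and $D=k$. \qed

\section{Proof of Theorem~\ref{thm2} and Corollary~\ref{cor1}} \label{sec6}

We fix a Haar measure on $G$ for which compact open subgroups have rational
volume. For a subfield $k\subseteq\C$, let $\mathcal{H}(G,k)$ be the
convolution algebra of locally constant, compactly supported $k$-valued
functions. The field $\Q(\pi)$ is generated by the traces of the operators
$\pi(f)$ with $f\in\mathcal{H}(G,\Q)$. From now on let $k=\Q(\pi)$.

Let $K$ be a compact open subgroup with $\pi^K\neq 0$. The $K$-bi-invariant
functions in $\mathcal{H}(G,k)$ act on $\pi^K$ through a central simple
$k$-algebra $B_K$. If $K'\subseteq K$, then $B_K=eB_{K'}e$ for an idempotent
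$e$. So the class $[\pi]$ of $B_K$ does not depend on $K$. As for finite
groups, $\pi$ can be realized over an extension of $k$ if and only if this
extension splits $[\pi]$.

In case (a) of Theorem~\ref{thm2}, let $P$ be an Iwahori subgroup and $\sigma$
the unit character. In both cases, the following facts are known.
\begin{itemize}
\item[(U1)] No Galois conjugate of $\sigma$ other than $\sigma$ occurs in
$\pi^{P^+}$.
\item[(U2)] The complex Hecke algebra of $(P,\sigma)$ has a basis $T_w$,
$w\in W_\aff\rtimes\Omega'$, whose members are supported on distinct double
cosets of $P$ and satisfy the relations of Section~\ref{sec1} with $b=1$. The
parameters are integers $q_s>1$. The group $\Omega'$ is abelian. It has a
finite subgroup $\Omega_0$, central in $W_\aff\rtimes\Omega'$, such that
$W_\aff\rtimes(\Omega'/\Omega_0)$ is the group $X\rtimes W$ of a root datum.
\end{itemize}
In case (a), (U1) is trivial, and for (U2) see \cite{Vi}. For (U2) in case
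(b), see \cite{Mo}, \cite[\S 1]{Lu2} and \cite[\S 3]{So3}. As to (U1), any two
cuspidal constituents of $\pi^{P^+}$ are associate \cite{MP}. So they differ
by an automorphism of $P/P^+$ induced by an element of $G$. Such an
automorphism fixes $\sigma$. Indeed, a classical factor of $P/P^+$ has at most
one cuspidal unipotent character. Each simple factor of $G$ contributes at
most one factor of exceptional type or of type ${^3\!D}_4$, and the cuspidal
unipotent characters of that factor are invariant under automorphisms.

The character of $P/P^+$ on $\pi^{P^+}$ has values in $k$. So (U1) gives
$\Q(\sigma)\subseteq k$, and the idempotent $e_\sigma$ of $\sigma$ lies in
$\mathcal{H}(G,k)$. The algebra $e_\sigma\mathcal{H}(G,k)e_\sigma$ contains
the central simple algebra $B_\sigma=k[P/P^+]e_\sigma$, with the same
identity. Hence
\[ e_\sigma\mathcal{H}(G,k)e_\sigma=B_\sigma\otimes_kH',\]
where $H'$ is the centralizer of $B_\sigma$. This decomposition respects
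double cosets of $P$. So $H'$ is a $k$-form of the algebra in (U2), and it has
a basis of scalar multiples of the $T_w$. If $0\neq\lambda T_s\in H'$, then
\[ (\lambda T_s)^2=\lambda(q_s-1)\,(\lambda T_s)+\lambda^2q_s.\]
Since $q_s\neq 1$, we get $\lambda\in k$ and $T_s\in H'$. The chosen multiples
of the $T_\omega$ commute with each other, so they multiply according to a
symmetric cocycle.

Now $e_\sigma\pi=\sigma\otimes M$, where $M$ is a simple $\C\otimes_k
H'$-module whose character takes values in $k$ on $H'$. Thus the image of $H'$
in $\End_\C(M)$ is a central simple $k$-algebra $B$. The basis elements
belonging to $\Omega_0$ are central, so they map to $k^\times$. Consequently
$B$ is a quotient of an algebra $H_k$ as in Section~\ref{sec1}. By
Theorem~\ref{thm1}, it is a matrix algebra over $k$. Since
\[ e_\sigma B_{P^+}e_\sigma=B_\sigma\otimes_kB,\]
we conclude that $[\pi]$ is the class of $B_\sigma$. This proves
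Theorem~\ref{thm2}.

Finally, $[\sigma]$ is the sum of the classes of the components $\sigma_i$ of
$\sigma$ on the $\F_q$-simple factors of $P/P^+$. If $p$ is good, these
classes are trivial except in the three cases counted by $e(\sigma)$; see
\cite{Oh}, \cite{Lu3}, \cite{Ge1}, \cite{Ge2}. In those three cases all local
indices at finite places not above $p$ are $1$. The characters in types
${^2\!A}_{n-1}$ and ${^2\!E}_6$ are rational-valued with Frobenius--Schur
indicator $-1$, so their class is $[D_p]$.

The characters $E_7[\pm\xi]$ have character field $\Q(\sqrt{-q})$. By
\cite{Ge1} and \cite{Ge3}, their Schur index is $2$ if $q$ is a square and
$p\equiv 1\bmod 4$, and $1$ otherwise. (In \cite{Ge3}, the prime $p$ has to be
large enough for Lusztig's results on generalized Gelfand--Graev characters to
hold in types $E_7$ and $D_6\times A_1$. By Taylor \cite{Ta}, they hold for
$p\geq 5$.) Thus the index is $2$ exactly when $p$ splits in $\Q(\sqrt{-q})$,
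and so the class is that of $D_p\otimes\Q(\sqrt{-q})$. Corollary~\ref{cor1}
now follows from Theorem~\ref{thm2}(b). \qed

\begin{thebibliography}{99}

\bibitem{BC} C. T. Benson and C. W. Curtis, On the degrees and rationality of
certain characters of finite Chevalley groups, Trans. Amer. Math. Soc.
\textbf{165} (1972).

\bibitem{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras
and Khovanov--Lauda algebras, Invent. Math. \textbf{178} (2009).

\bibitem{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes
and complex characters}, Wiley, New York, 1985.

\bibitem{Ev} S. Evens, The Langlands classification for graded Hecke algebras,
Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem{Ge1} M. Geck, Character values, Schur indices and character sheaves,
Represent. Theory \textbf{7} (2003).

\bibitem{Ge2} M. Geck, On the Schur indices of cuspidal unipotent characters,
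arXiv:math/0306267.

\bibitem{Ge3} M. Geck, The Schur indices of the cuspidal unipotent characters
of the finite Chevalley groups $E_7(q)$, arXiv:math/0306268.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Liu} W. Liu, Knizhnik--Zamolodchikov functor for degenerate double
affine Hecke algebras: algebraic theory, Represent. Theory \textbf{26} (2022).

\bibitem{Lu1} G. Lusztig, Affine Hecke algebras and their graded version,
J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{Lu2} G. Lusztig, Classification of unipotent representations of
simple $p$-adic groups, Internat. Math. Res. Notices (1995), no.~11.

\bibitem{Lu3} G. Lusztig, Rationality properties of unipotent representations,
J. Algebra \textbf{258} (2002).

\bibitem{LY} G. Lusztig and Z. Yun, $\Z/m$-graded Lie algebras and perverse
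sheaves, I, Represent. Theory \textbf{21} (2017).

\bibitem{Mac} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal
polynomials}, Cambridge University Press, 2003.

\bibitem{Mo} L. Morris, Tamely ramified intertwining algebras, Invent. Math.
\textbf{114} (1993).

\bibitem{MP} A. Moy and G. Prasad, Jacquet functors and unrefined minimal
$K$-types, Comment. Math. Helv. \textbf{71} (1996).

\bibitem{Oh} Z. Ohmori, The Schur indices of the cuspidal unipotent characters
of the finite unitary groups, Proc. Japan Acad. Ser. A \textbf{72} (1996).

\bibitem{So1} M. Solleveld, Topological K-theory of affine Hecke algebras,
Ann. K-Theory \textbf{3} (2018).

\bibitem{So2} M. Solleveld, Affine Hecke algebras and their representations,
Indag. Math. \textbf{32} (2021).

\bibitem{So3} M. Solleveld, A local Langlands correspondence for unipotent
representations, Amer. J. Math. \textbf{145} (2023).

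\bibitem{Ta} J. Taylor, Generalized Gelfand--Graev representations in small
characteristics, Nagoya Math. J. \textbf{224} (2016).

\bibitem{VV} M. Varagnolo and E. Vasserot, From double affine Hecke algebras
to quantized affine Schur algebras, Int. Math. Res. Not. (2004), no.~26.

\bibitem{Vi} M.-F. Vign\'eras, The pro-$p$-Iwahori Hecke algebra of a
reductive $p$-adic group I, Compos. Math. \textbf{152} (2016).

\end{thebibliography}

\end{document}
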